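\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calI}{\mathscr{I}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\tO}{\widetilde{\calO}}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Free resolutions of operads via conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dotsenko and Khoroshkin which turns a Gr\"obner basis of a shuffle operad into a free resolution. The key idea is to define the deformed differential $D$ by requiring that one explicit unitriangular operator conjugates it to the differential of the monomial resolution. A single operator identity then gives both $D^2=0$ and exactness, and the contracting homotopy comes at the very end, by a closed formula. As a complement, we use a unitriangular change of basis to recover their representatives of Quillen homology classes of monomial operads, without algebraic Morse theory.
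\end{abstract}

\section*{Introduction}

\subsection*{Context and the main goal of the paper}
To compute the Quillen homology of an operad, one needs a free resolution of manageable size. Dotsenko and Khoroshkin \cite{DK13} showed that a Gr\"obner basis always provides a combinatorial candidate. Let $\tO$ be a shuffle operad with a Gr\"obner basis, and let $\calO$ be the operad whose relations are the leading monomials of that basis. The operad $\calO$ has an ``inclusion--exclusion'' resolution $(\calA,d)$, with an evident contracting homotopy~$h$. The main theorem of their paper \cite[Th.~4.1]{DK13} states that adding lower terms to $d$ and $h$ produces a differential $D$ that makes $\calA$ a resolution of $\tO$, and a homotopy $H$ that contracts its cycles onto normal forms.

Our goal is to give a simpler proof of this theorem. We work in the original generality: the field is arbitrary, unary generators are allowed, and the Gr\"obner basis may be infinite and inhomogeneous. The only outside input is the definition of tree monomials and Gr\"obner bases.

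\subsection*{Proposed methods}
In \cite{DK13}, the maps $D$ and $H$ are built together, each from the other, by an induction on the homological degree containing an induction on leading terms. A second double induction shows that they have the required properties.

We use instead the operator
\[
\Psi=\tpi+dh+hD,
\]
where $\tpi$ is the normal form map. It is unitriangular, hence invertible. Without knowing anything about $D^2$, one sees by expanding that
\[
\Psi D-d\Psi=hD^2 .
\]
We \emph{define} $D$ on generators of degree at least two by $Dx=\Psi^{-1}dx$. The displayed identity then reduces $D^2x=0$ to $d^2x=0$. Once $D^2=0$, the same identity says that the complexes $(\calA,D)$ and $(\calA,d)$ are isomorphic, so exactness needs no separate argument.

The conclusion is also slightly stronger than the original one. Besides the isomorphism $\Psi$, we get the homotopy $H=\Psi^{-1}h$ on the whole of $\calA$, and not only on cycles.

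\subsection*{Related results}
The operad $\calA$ and the homotopy $h$ are due to Dotsenko and Khoroshkin. The simultaneous construction of a differential and a homotopy goes back to Anick \cite{Anick}. It was carried over to other models of associative algebras by Tamaroff \cite[Th.~5.1]{Tam} and by Dotsenko and Tamaroff \cite[Th.~4.1]{DT}. Malbos and Ren \cite{MR} obtain a different kind of resolution of shuffle operads, using polygraphs.

The operator $(\id+h(D-d))^{-1}$ is familiar from homological perturbation theory \cite{Brown,Gug,BL}. Chuang and Lazarev \cite{CL} use operators very close to $\Psi$ to conjugate a given perturbed differential to a simpler one. These results assume $D^2=0$, whereas here the whole problem is to find a derivation with that property. Our contribution is to use the conjugation to construct~$D$. The resulting equation is in the spirit of Kuranishi's gauge fixing for the Maurer--Cartan equation; see, for instance, \cite{Getzler}.

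The combinatorial rule used in Section~\ref{sec:classes} is the one behind the resolutions of commutative monomial ideals of Barile and Macchia \cite{BM} and of Chau and Kara \cite{CK}.

\subsection*{Plan of the paper}
Section~\ref{sec:rec} fixes the notation, and Section~\ref{sec:mon} presents the monomial resolution. The main theorem is proved in Section~\ref{sec:gen}. Section~\ref{sec:classes}, which is independent of Section~\ref{sec:gen}, gives a short proof of the description of homology classes from \cite[Th.~3.4]{DK13}.

\section{Recollections}\label{sec:rec}

We work over a field $\kk$. The word ``operad'' means a shuffle operad \cite{DK10}; all arguments apply verbatim to non-symmetric operads.

\subsection{Tree monomials}
Let $\calF$ be the free operad on a collection with a chosen basis. It has a basis of \emph{tree monomials}, which are shuffle trees with vertices labelled by basis elements; they are composed by grafting. An edge is \emph{internal} if it joins two vertices.

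A \emph{divisor} of a tree monomial $T$ is a non-empty connected set of vertices of $T$, taken with all adjacent edges. It determines a tree monomial, whose leaves are ordered according to the least leaves of $T$ reachable through them. Thus divisors are occurrences, and distinct divisors may determine the same monomial. Grafting does not change the monomial determined by a divisor.

We fix an \emph{admissible ordering}. This is a well-ordering of the tree monomials of each arity such that decreasing one factor of a composition decreases the result.

\subsection{Gr\"obner bases and normal forms}
Let $\calI\subset\calF$ be an ideal contained in the span of monomials with at least one vertex. Fix a Gr\"obner basis of $\calI$, and let $\calG$ be the set of its leading monomials. By definition, this means that the leading monomial of any non-zero element of $\calI$ has a divisor from~$\calG$. For each $T\in\calG$, choose an element $g_T$ of the Gr\"obner basis with leading monomial $T$, rescaled so that $g_T=T+\text{smaller monomials}$. Put
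\[
\tO=\calF/\calI,\qquad \calO=\calF/(\calG).
\]

A monomial is \emph{normal} if it has no divisors from $\calG$. Substituting $g_T$ for a divisor $T$ shows that a non-normal monomial is congruent modulo $\calI$ to a combination of smaller monomials. By well-ordering, it is congruent to a combination of smaller normal monomials. No non-zero combination of normal monomials lies in $\calI$. We therefore have two projections
\[
\pi,\ \tpi\colon\calF\to\calF
\]
onto the span of normal monomials, with kernels $(\calG)$ and $\calI$ respectively. Both fix normal monomials. A non-normal monomial is killed by $\pi$, and is sent by $\tpi$ to a combination of smaller monomials.

The generators of $\calF$ may carry an internal homological grading. In that case the relations are taken homogeneous for it, and Koszul signs are computed from the total degree. All our linear operators preserve the internal grading, and ``degree'' below refers to the new grading that we now introduce.

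\section{The monomial resolution}\label{sec:mon}

This section recalls, with proofs, the construction of \cite[Sec.~2]{DK13}.

For a tree monomial $T$, let $S_1,\ldots,S_p$ be its divisors from $\calG$, numbered in any way. Put
\[
\calA^T=\Lambda(S_1,\ldots,S_p)\otimes\kk T,\qquad \calA=\bigoplus_T\calA^T .
\]
We view the basis element $S_{i_1}\wedge\cdots\wedge S_{i_q}\otimes T$ as the tree $T$ with $q$ marked divisors, and give it degree~$q$. The component of degree $q$ is denoted by $\calA_q$, so that $\calA_0=\calF$. We extend $\pi$ and $\tpi$ by zero to positive degrees.

Grafting the trees and multiplying the exterior factors makes $\calA$ an operad. On $\calA^T$, define
\[
d=\sum_{i=1}^p\frac{\partial}{\partial S_i},\qquad h=S_1\wedge(-),
\]
with $d=h=0$ if $p=0$. The operator $d$ erases one mark in all possible ways. It is a derivation of $\calA$, and $d^2=0$. The operator $h$ is just a linear map. Both preserve each $\calA^T$.

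A basis element with at least one vertex is called a \emph{generator} if every internal edge of its tree is internal to some marked divisor. The generators of degree $0$ are those of $\calF$. The generators of degree $1$ are the elements $x_T$, $T\in\calG$, where $x_T$ is the tree $T$ marked as a whole; we have $dx_T=T$.

\begin{proposition}\label{prop:mon}
The operad $\calA$ is freely generated by these elements, and
\begin{equation}\label{eq:contr}
dh+hd=\id-\pi .
\end{equation}
In particular, $(\calA,d)$ is a free resolution of $\calO$.
\end{proposition}

\begin{proof}
Cut a marked tree along all internal edges that are not internal to a marked divisor. Each mark stays within one piece, and the pieces are generators. This procedure is inverse to grafting generators along a shuffle tree, which proves freeness.

If $T$ is normal, both sides of \eqref{eq:contr} vanish on $\calA^T$. Otherwise $\pi$ vanishes on $\calA^T$, and $d(S_1\wedge\omega)=\omega-S_1\wedge d\omega$ for every $\omega\in\calA^T$. This proves \eqref{eq:contr}. Hence the homology is concentrated in degree $0$, where it is $\calF/(\calG)$.
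\end{proof}

\section{The resolution for a Gr\"obner basis}\label{sec:gen}

\subsection{Lowering operators}

\begin{definition}
A linear operator is \emph{lowering} if it sends each element of $\calA^T$ on which it is defined into $\bigoplus_{T'<T}\calA^{T'}$.
\end{definition}

For example, $\tpi-\pi$ is lowering. Since the ordering is admissible, a derivation that is lowering on the generators of degree at most $q$ is lowering on $\calA_q$.

\begin{lemma}\label{lem:inv}
If $L\colon\calA_q\to\calA_q$ is lowering, then $\id+L$ is invertible, and $(\id+L)^{-1}-\id$ is lowering.
\end{lemma}

\begin{proof}
By induction on $T$, every element of $\calA_q\cap\calA^T$ is killed by a power of $L$. So the series $\sum_{n\ge0}(-L)^n$ is finite on each element, and gives the inverse.
\end{proof}

\subsection{The deformed differential}
The following statement contains \cite[Th.~4.1]{DK13}, together with the properties of leading terms established in its proof.

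\begin{theorem}\label{th:main}
There exist a derivation $D$ of $\calA$ of degree $-1$ and a linear operator $H$ of degree $1$ such that $Dx_T=g_T$ for all $T\in\calG$, the operators $D-d$ and $H-h$ are lowering, and
\[
D^2=0,\qquad DH+HD=\id-\tpi .
\]
The projection $\calA\to\calA_0\to\tO$ makes $(\calA,D)$ a free resolution of $\tO$. Moreover, $(\calA,D)$ and $(\calA,d)$ are isomorphic as chain complexes.
\end{theorem}

\begin{proof}
For a derivation $D$ of degree $-1$, write $\delta=D-d$ and put
\begin{equation}\label{eq:Psi}
\Psi=\tpi+dh+hD=\id+(\tpi-\pi)+h\delta ,
\end{equation}
where the second equality is \eqref{eq:contr}. The restriction of $\Psi$ to $\calA_q$ involves only the restriction of $D$ to~$\calA_q$. If $\delta$ is lowering on $\calA_q$, then by Lemma~\ref{lem:inv} the operator $\Psi$ is invertible there, and $\Psi^{-1}-\id$ is lowering.

\smallskip
\emph{Definition of $D$.} Let $D$ vanish on $\calA_0$, put $Dx_T=g_T$, and put
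\begin{equation}\label{eq:def}
Dx=\Psi^{-1}dx\qquad\text{for each generator $x$ of degree $q\ge2$.}
\end{equation}
This is a legitimate recursion on $q$. Suppose that $D$ is defined and $\delta$ is lowering on the generators of degree less than $q$; for $q=2$ this holds because $\delta x_T=g_T-T$. Then $\Psi^{-1}$ is defined on $\calA_{q-1}$, which contains $dx$. The formula $\delta x=(\Psi^{-1}-\id)dx$ shows that $\delta$ is lowering on $x$ too.

We have $D(\calA_1)\subset\calI$, since all $g_T$ lie in the ideal $\calI$. Hence $\tpi D=0$. As also $d\tpi=0$ and $d^2=0$, we get $\Psi D=dhD+hD^2$ and $d\Psi=dhD$, that is,
\begin{equation}\label{eq:key}
\Psi D-d\Psi=hD^2 .
\end{equation}

\emph{The square of $D$.} The operator $D^2$ vanishes on $\calA_0$ and $\calA_1$ for degree reasons. Let $q\ge2$, and suppose that it vanishes on $\calA_j$ for all $j<q$. Then $\Psi D=d\Psi$ on $\calA_{q-1}$ by \eqref{eq:key}. For a generator $x$ of degree $q$, we obtain
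\[
\Psi D(Dx)=d\Psi(Dx)=d(dx)=0,
\]
so $D^2x=0$. The square of an odd derivation is a derivation, so $D^2$ vanishes on $\calA_q$. Thus $D^2=0$, and \eqref{eq:key} says that $\Psi\colon(\calA,D)\to(\calA,d)$ is an isomorphism of complexes.

\smallskip
\emph{The homotopy.} Put $H=\Psi^{-1}h$. Then $H-h=(\Psi^{-1}-\id)h$ is lowering. Both $h$ and $D$ kill normal monomials, so $\Psi\tpi=\tpi$. Therefore
\[
\Psi(DH+HD)=dh+hD=\Psi-\tpi=\Psi(\id-\tpi),
\]
and $DH+HD=\id-\tpi$. In particular, all cycles of positive degree and all elements of $\calI$ are boundaries. Since $D(\calA_1)\subset\calI$, the morphism of dg operads $(\calA,D)\to\calF/\calI$ is a quasi-isomorphism.
\end{proof}

\subsection{Explicit formulas}
In positive degrees $\Psi=\id+h\delta$. Consequently,
\begin{equation}\label{eq:series}
Dx=\sum_{n\ge0}(-h\delta)^n\,dx,\qquad H=\sum_{n\ge0}(-h\delta)^n\,h ,
\end{equation}
where $x$ is a generator of degree at least $2$, and both sums are finite on each element.

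\begin{example}
Consider the non-symmetric associative operad, with the leading monomial $(ab)c$. Let $\mu_3$ be the generator of degree $1$, so that $\delta\mu_3(a,b,c)=-a(bc)$. Let $\mu_4=S_1\wedge S_2\otimes((ab)c)e$, where $S_1$ contains the root. The non-zero terms of \eqref{eq:series} are
\begin{align*}
d\mu_4&=\mu_3(a,b,c)\,e-\mu_3(ab,c,e),\\
(-h\delta)\,d\mu_4&=\mu_3(a,bc,e)-\mu_3(a,b,ce),\\
(-h\delta)^2\,d\mu_4&=a\,\mu_3(b,c,e).
\end{align*}
Their sum is the boundary of the Stasheff pentagon.
\end{example}

\begin{remark}
Our differential is the one of \cite{DK13}, if the homotopy $S_1\wedge(-)$ is used there in all degrees. Indeed, that construction gives a square-zero derivation $D'$ with $D'x_T=g_T$ and $D'x-dx\in\operatorname{im}h$ for all generators $x$ of degree $q\ge2$. If $D'=D$ in degrees less than $q$, then, using $h^2=0$,
\[
\Psi D'x=dhD'x+hD'D'x=dh\,dx=dx .
\]
So $D'x=Dx$, and $D'=D$ by induction.
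\end{remark}

\section{Homology classes in the monomial case}\label{sec:classes}

The Quillen homology $H^Q(\calO)$ is the homology of the complex of indecomposables of $(\calA,d)$. That complex is a direct sum over the tree monomials $T$ with at least one vertex; we write $H^Q_T(\calO)$ for the homology of the summand of $T$.

Fix $T$, and let $E_i$ be the set of internal edges of $S_i$. Call $J\subset\{1,\ldots,p\}$ a \emph{cover} if the sets $E_i$, $i\in J$, together contain all internal edges of $T$. An index $i\in J$ is \emph{redundant} in $J$ if $J-i$ is still a cover; here $+$ and $-$ denote adding and removing one element. The summand of $T$ has a basis of generators $v_J$ indexed by covers, and its differential is
\[
dv_J=\sum_{i\text{ redundant in }J}\pm v_{J-i}.
\]

In \cite{DK13}, the numbering of divisors is called an \emph{Anick numbering} if $S_i\cap S_k\subset S_j$ whenever $i<j<k$ and $S_i\cap S_j\neq\varnothing$. An edge is internal to a divisor exactly when both of its ends are vertices of that divisor. So an Anick numbering satisfies
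\begin{equation}\label{eq:Anick}
i<j<k,\quad E_i\cap E_j\ne\varnothing\quad\Longrightarrow\quad E_i\cap E_k\subset E_j .
\end{equation}

\begin{theorem}[{\cite[Th.~3.4]{DK13}}]\label{th:classes}
Assume \eqref{eq:Anick}. Then $H^Q_T(\calO)$ has a basis consisting of the classes of $v_I$, where $I$ runs over the covers such that
\begin{itemize}
\item[(I)] no index is redundant in $I$;
\item[(II)] for each $j\notin I$, some $i<j$ is redundant in $I+j$.
\end{itemize}
\end{theorem}

\begin{proof}
For a cover $J$ with redundant indices, let $r(J)$ be the least of them, and put $\rho(J)=J-r(J)$. Let $B$ be the image of $\rho$. A cover $I$ lies in $B$ exactly when the set
\[
R(I)=\{j\notin I\colon r(I+j)=j\}
\]
is non-empty, that is, when (II) fails. Split the remaining covers into the set $U$ of those with a redundant index and the set $C$ of those without. Thus $C$ consists of the covers satisfying (I) and (II).

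We claim that $\rho\colon U\to B$ is a bijection. The preimages of $I\in B$ under $\rho$ are the covers $I+k$ with $k\in R(I)$. It is enough to show that such a cover lies in $B$ if and only if $k$ is not the least element of~$R(I)$.

Suppose that $I+k\in B$, say $r(I+k+j)=j$ with $j\notin I+k$. Since $k$ is redundant in $I+k+j$, we have $j<k$. Any index redundant in $I+j$ stays redundant in $I+k+j$, so $j\in R(I)$.

Conversely, let $j<k$ both lie in $R(I)$, and suppose that some $i<j$ is redundant in $I+j+k$. As $i$ is not redundant in $I+k$, the set $E_i$ meets $E_j$. By \eqref{eq:Anick}, $E_i\cap E_k\subset E_j$. Hence $i$ is redundant already in $I+j$, contrary to $j\in R(I)$. So $r(I+j+k)=j$ and $I+k\in B$. The claim follows.

For $J\in U$, the element $dv_J$ is $\pm v_{\rho(J)}$ plus terms whose covers have a smaller sum of indices than $\rho(J)$. Replacing $\pm v_{\rho(J)}$ by $dv_J$ for all $J\in U$ is therefore a unitriangular change of basis. The new basis consists of the acyclic pairs $(v_J,dv_J)$, $J\in U$, and the cycles $v_I$, $I\in C$.
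\end{proof}

\begin{remark}
In the language of \cite{CK}, redundant indices are ``bridges'', and the injectivity of $\rho$ on $U$ corresponds to being ``bridge-friendly''. Chau and Kara prove that this property makes their resolution minimal \cite[Th.~2.29]{CK}. The argument above shows that it follows from~\eqref{eq:Anick}.
\end{remark}

\end{document}
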